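# The Complete Spectrum and the Quantization of the Twist in the General Non Intersecting String Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all the eigenvalues of the periodic transfer matrix of the general Non Intersecting String (NIS) model on any even number $N$ of sites. Every eigenvalue has the form that de Vega and Giavarini proposed by analytic Bethe Ansatz. The twist $e^{i\omega}$, which they conjectured to be a root of unity, depends instead on the Bethe roots, and we derive the equations that fix it. With $N/2$ roots, the twist and the product of the exponentiated roots lie on explicit algebraic curves. When there are at least three states of each colour, the solutions of the resulting closed system are exactly the eigenvalues. For generic inhomogeneities the multiplicities do not depend on $N$.

## 1. Introduction

The Yang–Baxter equation

$$R_{12}(\theta)R_{23}(\theta+\theta')R_{12}(\theta')=R_{23}(\theta')R_{12}(\theta+\theta')R_{23}(\theta) \tag{1.1}$$

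has a family of $q$-state solutions, due to Perk and Schultz [1], that describe non-intersecting polygons. There are $r$ red and $t$ black states, with $q=r+t\ge3$. Putting $n_a=0$ for red and $n_a=1$ for black states, the weights are

$$\begin{aligned}R(\theta)|ab\rangle&=\sinh(\eta-\theta)\,e^{\theta(n_a+n_b)/2}|ab\rangle,\qquad a\ne b,\\ R(\theta)|aa\rangle&=\sinh(\eta-\theta)\,e^{-\theta n_a}|aa\rangle+\sinh\theta\sum_b e^{(\eta-\theta)(n_a+n_b)/2}|bb\rangle .\end{aligned}\tag{1.2}$$

The anisotropy $\eta<0$ is fixed by

$$r+tv=v+v^{-1},\qquad v=e^\eta . \tag{1.3}$$

Let $S$ be $R$ times the permutation. The transfer matrix with inhomogeneities $\theta_j$ is

$$\tau(\theta)={\rm Tr}_0\,S_{01}(\theta-\theta_1)\cdots S_{0N}(\theta-\theta_N),\qquad N\text{ even}.$$

The separable case $t=0$ is a Temperley–Lieb model. It is equivalent to a Potts model [3], and its periodic spectrum, with real and imaginary twists, was obtained by Aufgebauer and Klümper [4]. Its fusion hierarchy is reviewed in [5]. For $t\ge1$, which we assume from now on, the Temperley–Lieb equivalence is not available. Related three-state models were treated by functional equations in [6], and for $r=0$ the weights represent Di Francesco's Fuss–Catalan solution [7].

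The general model was studied by de Vega and Giavarini [2]. They postulated an analytic form for the eigenvalues and derived Bethe Ansatz (BA) equations containing an integer $B$ and an undetermined phase $\omega$. They conjectured that $e^{i\omega}$ is a root of unity, and identified the ground state with that of the untwisted six-vertex model. We know of no later determination of the finite-size periodic spectrum for $t\ge1$.

In this paper we prove that their form is complete, determine $\omega$, and decide which solutions are eigenvalues. Call the inhomogeneities *admissible* if no two differ by $\eta$ modulo $i\pi$. The homogeneous lattice is admissible. For an integer $B\ge0$ and complex $\omega,\lambda_k$, put $x_k=\eta/2-i\lambda_k$ and

$$P(\theta)=\prod_{j=1}^N\sinh(\theta-\theta_j),\qquad Q(\theta)=\prod_{k=1}^m\sinh(\theta-x_k),\qquad w(\theta)=e^{i\omega+B\theta}. \tag{1.4}$$

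The Ansatz of [2] is

$$\Lambda(\theta)Q(\theta)=w(\theta)P(\theta-\eta)Q(\theta+\eta)+w(\theta-\eta)^{-1}P(\theta)Q(\theta-\eta). \tag{1.5}$$

We speak of a *BA solution* when $\Lambda$ is entire and satisfies the inversion relation

$$\Lambda(\theta)\Lambda(\theta+\eta)\equiv\Delta(\theta)\pmod{P(\theta)},\qquad \Delta(\theta)=P(\theta-\eta)P(\theta+\eta). \tag{1.6}$$

If the $x_k$ are distinct and avoid the points $\theta_j$ and $\theta_j+\eta$, this amounts to the BA equations

$$e^{2i(B\lambda_k-\omega)}\frac{P(x_k)}{P(x_k-\eta)}=\prod_{l\ne k}\frac{\sin(\lambda_k-\lambda_l+i\eta)}{\sin(\lambda_k-\lambda_l-i\eta)} . \tag{1.7}$$

Define

$$\ell=N-2m,\qquad \kappa=(-1)^me^{i\omega},\qquad \chi=\exp\Big(\sum_j\theta_j+2i\sum_k\lambda_k\Big),\qquad \beta=\frac{\kappa+\chi}{1+\kappa\chi}.$$

At $\kappa=-\chi=\pm1$ the value of $\beta$ is given by (4.5). We distinguish three classes of solutions:

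$$\begin{array}{lll}\text{I}:&\ell\ge2,\quad 0\le B\le\ell,&\kappa^\ell\chi^B=1;\\[2pt] \text{II}:&\ell=B=0,&\kappa+\kappa^{-1}=r+t\beta;\\[2pt] \text{III}:&\ell=B=0,&\beta=\infty .\end{array}$$

In class I let $d=\gcd(\ell,B)$ and $\zeta=\kappa^{\ell/d}\chi^{B/d}$. Let $\nu(\ell,B,\zeta)$ be the multiplicity, on a generic lattice of only $\ell$ sites, of a solution with these labels and no roots.

**Theorem.** *Let the inhomogeneities be admissible.*

1. *Every eigenvalue of $\tau$ is given by a BA solution of class I, of class II or, if $t\ge2$, of class III.*
2. *Conversely, an eigenvalue is given by every solution of class II, by every solution of class III if $t\ge2$, and by every solution of class I with $\nu(\ell,B,\zeta)>0$. If $r,t\ge3$, all the numbers $\nu$ are positive.*
3. *For generic inhomogeneities the multiplicities in classes I, II and III are $\nu(\ell,B,\zeta)$, $1$ and $t-1$.*

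The conjecture of [2] and its identification of the ground state both fail as a consequence. We do not obtain a closed formula for $\nu$, and we do not treat the thermodynamic limit.

Several of our tools are borrowed. These are fusion [8], the Hill determinant used for the Toda chain in [9], the partial fractions of Pronko and Stroganov [10], the parametrization of all Bethe states by one irreducible variety as in [11], and the removal of two sites as in [12].

The paper is arranged as follows. Sec. 2 collects properties of $\tau$, including a bound on its fusion hierarchy. Sec. 3 derives the BA form. In Sec. 4 we parametrize the solutions and fix the twist, and in Sec. 5 we prove $B\le\ell$. Sec. 6 treats $m=N/2$. Sec. 7 gives the multiplicities and ends the proof, and Sec. 8 draws consequences for the homogeneous lattice.

## 2. General properties of the transfer matrix

Zeros and poles are counted modulo $i\pi$. The words "rational" and "degree" refer to the variable $e^\theta$. We put $V=\mathbb C^q$ and $s=\sum_a|aa\rangle$. A hat on $R$ or $S$ means division by $\sinh(\eta-\theta)$.

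**a) Local identities.** The matrices $R$ and $S$ are symmetric and commute with the permutation. From (1.2) and (1.3),

$$R(0)=\sinh\eta,\qquad R(\theta)R(-\theta)=\rho(\theta),\qquad S(\theta)^{T_2}=S(\eta-\theta),$$

where $\rho(\theta)=\sinh(\eta-\theta)\sinh(\eta+\theta)$. It follows that

$$S_{13}(\theta)S_{23}(\theta+\eta)\,s_{12}=\rho(\theta)\,s_{12},\qquad {\rm Ran}\,S_{13}(0)S_{23}(\eta)\subset s_{12}\otimes V. \tag{2.1}$$

We can also write

$$R(\theta)=G(\theta)\big[\sinh(\eta-\theta)+\sinh\theta\,|e\rangle\langle e|\big]G(\theta),\qquad e=\sum_av^{n_a/2}|aa\rangle .$$

Here $G$ is diagonal, and positive for real $\theta$, and $\langle e|e\rangle=2\cosh\eta$. Hence $\hat R(-\eta)$ is positive semidefinite with kernel $\mathbb Cs$. For $k\ge2$, $\hat R(-k\eta)$ is invertible with exactly one negative eigenvalue.

**b) The spectral variety.** The $\tau(\theta)$ commute. Each eigenvalue is a Laurent polynomial of degree at most $2N$, with $\Lambda(\theta+i\pi)=\pm\Lambda(\theta)$. The sign is the parity of the number of red letters [2]. For imaginary $\theta_j$, crossing gives $\tau(\theta)^\dagger=\tau(\eta-\bar\theta)$. The $\tau(\theta)$ are then normal, and

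$$\overline{\Lambda(\theta)}=\Lambda(\eta-\bar\theta). \tag{2.2}$$

The spectrum depends on the $\theta_j$ only through $P$. Indeed, (1.1) permutes them. Shifting $\theta_j$ by $2\pi i$, or both $\theta_j$ and $\theta_{j+1}$ by $i\pi$, conjugates $\tau$ by a diagonal matrix.

The pairs $(P,\Lambda)$ therefore form a variety that is finite over the space of all $P$. Since eigenvalues vary continuously, each of its irreducible components has dimension $N$ and has a generic multiplicity. We call these simply *components*.

**c) Fusion.** Let $K_j\subset V^{\otimes j}$ be spanned by the vectors with $s$ in two neighbouring places, and let $U_j=V^{\otimes j}/K_j$. The projector on $K_j^\perp$ is the Jones–Wenzl projector of loop weight $q>2$. Its partial trace over an end factor is a positive multiple of the preceding projector [13]. Thus

$$V\otimes\xi\subset K_{j+1}\iff \xi\in K_j\iff\xi\otimes V\subset K_{j+1}. \tag{2.3}$$

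Let $M_a$ be the monodromy matrix with auxiliary space $a$. Put $u_k=u_1+(k-1)\eta$ and $L=M_1(u_1)\cdots M_j(u_j)$. By (2.1), $L$ preserves $K_j$, and we define $\tau_j={\rm Tr}_{U_j}L$.

By (2.3) the map $\xi\mapsto\xi\otimes s$ embeds $U_{j-1}$ in $U_j\otimes V$, with quotient $U_{j+1}$. So

$$\tau_{j+1}=\tau_j\,\tau(u_{j+1})-\Delta(u_j)\,\tau_{j-1}. \tag{2.4}$$

The second relation in (2.1) makes $\tau_2$ divisible by $P(u_1)$. Hence every eigenvalue satisfies (1.6).

Let $F_j$ be the product of the $\hat R(u_a-u_b)$, $a<b$, that reverses the order of the $j$ lines. We claim that *$F_j$ is positive semidefinite with kernel $K_j$*. For $j\le2$ this follows from a). For $j\ge3$ put $A=\hat R_{23}(-(j-2)\eta)\cdots\hat R_{j-1,j}(-\eta)$. Then (1.1) gives

$$F_j=A^T\big[\hat R(-(j-1)\eta)\otimes F_{j-2}\big]A,\qquad (1\otimes1\otimes F_{j-2})A=1\otimes F_{j-1}.$$

By induction the bracket defines a nondegenerate form on $V\otimes V\otimes U_{j-2}$ with $\dim U_{j-2}$ negative directions. The map $A_1$ induced by $A$ into this space has kernel $V\otimes K_{j-1}$. By (2.3), the subspace $J=A_1(s\otimes V^{\otimes(j-2)})$ has dimension $\dim U_{j-2}$.

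Since $F_j$ can be written with $\hat R_{12}(-\eta)$ acting first, $J$ is orthogonal to the whole range of $A_1$. So $J$ is isotropic, and its dimension is the number of negative directions. The form is then positive semidefinite on $J^\perp$, with null space $J$. This gives $F_j\ge0$ and $\ker F_j=A_1^{-1}J=K_j$, as claimed.

Now take the $\theta_n$ and $u_1+u_j$ imaginary, and let $L'=M_1(u_j)\cdots M_j(u_1)$. Eq. (1.1) gives $F_jL=L'F_j$, and unitarity gives $L^\dagger L'=\prod_k\Delta(u_k)$. So $L$ is a multiple of a unitary operator for the scalar product that $F_j$ defines on $U_j$. Consequently

$$\|\tau_j\|\le q^j\prod_{k=1}^j|\Delta(u_k)|^{1/2}. \tag{2.5}$$

**d) Removal of two sites.** Let $\theta_{N-1}=x$ and $\theta_N=x-\eta$. By (2.1), the vectors with $s$ on these two sites form an invariant subspace. There $\tau$ is $\rho(\theta-x)$ times the transfer matrix of the other sites. On the quotient, $\tau(x)=0$.

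Thus the eigenvalues with $\Lambda(x)\ne0$ are exactly the functions $\rho(\theta-x)\Lambda_*(\theta)$, where $\Lambda_*$ is an eigenvalue on $N-2$ sites with $\Lambda_*(x)\ne0$. The multiplicities are the same. A star will always refer to the shorter lattice.

**e) The operators $Y_j$.** Regularity gives

$$Y_j:=\frac{\tau(\theta_j)}{P(\theta_j-\eta)}=\hat S_{j,j+1}\cdots\hat S_{jN}\,\hat S_{j1}\cdots\hat S_{j,j-1},\qquad \hat S_{jk}=\hat S_{jk}(\theta_j-\theta_k).$$

We use the same letter for the eigenvalues. They satisfy

$$\prod_jY_j=1,\qquad \sum_j d\log Y_j\wedge d\theta_j=0. \tag{2.6}$$

The first relation follows from unitarity. For the second, add $h$ to the arguments of the factors with $k>j$, and call the result $Y_j^h$. These operators satisfy the compatibility condition of the quantum Knizhnik–Zamolodchikov equations [14],

$$Y^h_i\big|_{\theta_j\to\theta_j+h}\,Y^h_j=Y^h_j\big|_{\theta_i\to\theta_i+h}\,Y^h_i .$$

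Take the first order in $h$, and its expectation in a joint eigenvector at generic imaginary $\theta_n$. The terms $\partial_hY^h$ cancel, leaving $\partial_j\log Y_i=\partial_i\log Y_j$.

## 3. The Bethe Ansatz form of all the eigenvalues

We begin with the reference states of [1, 2]. Call a word $a_1\ldots a_N$ *reduced* if $a_j\ne a_{j+1}$ cyclically. On such a word only two configurations of a row contribute, and they shift it in opposite directions. On reduced words with $B$ black letters,

$$\tau(\theta)=e^{B\theta}P(\theta-\eta)X+e^{B(\eta-\theta)}P(\theta)X^{-1}, \tag{3.1}$$

where $X$ is a weighted cyclic shift with $X^N=e^{-B\sum\theta_j}$. A word with $N$ distinct rotations therefore yields all the solutions with $m=0$ and $\kappa^N\chi^B=1$.

If $r,t\ge3$, such a word exists for every $B$. For $0<B<N$, take an alternating black block followed by an alternating red block. For $B=0$ or $B=N$, take $ab$ or $ab\ldots abac$. This proves the last sentence of part 2 of the Theorem.

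We need a continuation property. *Suppose that $P$ is admissible and $\Lambda$ obeys (1.6). Then a solution $f$ of (1.5) that is holomorphic far to the right stays holomorphic when continued to the left.* Since $\eta<0$, the equation at $\theta$ determines $f(\theta+\eta)$ after a division by $P(\theta-\eta)$. Modulo $P(\theta-\eta)$, the equation at $\theta-\eta$ reads

$$w(\theta-\eta)P(\theta-2\eta)f(\theta)\equiv\Lambda(\theta-\eta)f(\theta-\eta).$$

Hence the numerator, multiplied by $w(\theta-\eta)P(\theta-2\eta)$, is congruent to

$$[\Lambda(\theta)\Lambda(\theta-\eta)-\Delta(\theta-\eta)]f(\theta-\eta)\equiv0.$$

The multiplier is prime to $P(\theta-\eta)$, so no pole arises.

Now let the $\theta_j$ be imaginary and let $\Lambda$ be any eigenvalue. By (2.2) it has the same degree in $e^\theta$ and in $e^{-\theta}$.

**Degree $N+B$ with $B>0$.** Let $\Lambda_\pm$ be the leading monomials of $\Lambda$ at $\theta\to\pm\infty$. Denote by $[a,b]$ the eigenvalue of the fused transfer matrix with arguments $\theta+a\eta,\ldots,\theta+b\eta$. By (2.4) it is a tridiagonal determinant. Define

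$$H_+(\theta)=\lim_{n\to\infty}\frac{[-n,0]}{\prod_{k=-n}^0\Lambda_+(\theta+k\eta)},\qquad H_-(\theta)=\lim_{n\to\infty}\frac{[0,n]}{\prod_{k=0}^n\Lambda_-(\theta+k\eta)} .$$

Both $\Lambda/\Lambda_\pm-1$ and $\Delta(\theta)/[\Lambda_\pm(\theta)\Lambda_\pm(\theta+\eta)]$ are polynomials in $e^{\mp2\theta}$ without constant term. The determinants therefore converge. The limit $H_\pm$ is entire in $e^{\mp2\theta}$ and tends to $1$ at $\pm\infty$.

Splitting a determinant in the middle gives

$$[-n,n+1]=[-n,0]\,[1,n+1]-\Delta(\theta)\,[-n,-1]\,[2,n+1].$$

Take $\theta+\eta/2$ imaginary. By (2.5) the left side is at most $C^ne^{N|\eta|n^2}$. The normalizing product is at least $C^{-n}e^{(N+B)|\eta|n^2}$, so their ratio tends to zero. On this line, and hence everywhere,

$$F(\theta):=\Lambda_+(\theta)\frac{H_+(\theta)}{H_+(\theta-\eta)}=\frac{\Delta(\theta)}{\Lambda_-(\theta+\eta)}\,\frac{H_-(\theta+2\eta)}{H_-(\theta+\eta)} . \tag{3.2}$$

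The two expressions show that $F$ is meromorphic at $e^\theta=\infty$ and at $e^\theta=0$. So it is rational. The recursion satisfied by $H_+$ reads

$$\Lambda(\theta)=F(\theta)+\Delta(\theta-\eta)/F(\theta-\eta).$$

Choose $\omega$ so that $f(\theta)=F(\theta)/[w(\theta)P(\theta-\eta)]$ tends to $1$ at $+\infty$. By (3.2), $f$ is bounded at $-\infty$. The product $\hat Q(\theta)=\prod_{k\ge1}f(\theta-k\eta)$ solves (1.5), so it is entire. It grows at most exponentially at $-\infty$, and is therefore a polynomial in $e^{-2\theta}$, of degree $m$ say. Multiplying it by $e^{m\theta}$ and redefining $\omega$, we obtain a BA solution.

For later use we note that (1.5) gives, to leading order in each term,

$$\frac{\Lambda(\theta)}{P(\theta-\eta/2)}\simeq v^{\mp\ell/2}\,w(\theta)+v^{\pm\ell/2}\,w(\theta-\eta)^{-1},\qquad\theta\to\pm\infty . \tag{3.3}$$

**Degree at most $N$.** Take $B=0$. Choose the constant $w$ with $|w|\ge v^{N/2}$ and

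$$w+v^N/w=\lim_{\theta\to+\infty}\Lambda(\theta)/P(\theta-\eta).$$

Insert $\hat Q=1+\sum_{n\ge1}c_ne^{-n\theta}$ in (1.5) divided by $P(\theta-\eta)$. The coefficient of $c_n$ is $(v^{-n}-1)(w-v^{N+n}/w)$, which never vanishes and tends to infinity. The series thus exists, and it converges by the method of majorants. It continues to an entire function. The coefficients of the equation are bounded at $-\infty$, so $\hat Q$ is again a polynomial.

If $\Lambda$ is $i\pi$-periodic, only even $n$ occur, and we obtain a BA solution with $B=0$ and $|\kappa|\ge v^{\ell/2}$. By (2.2) the two limits in (3.3) are complex conjugate. This forces $\ell=0$ or $|\kappa|=1$. In either case $\ell\ge0$.

If $\Lambda$ is antiperiodic, it has degree less than $N$, and $w^2=-v^N$. Comparing the terms at $-\infty$ shows that $\hat Q$ has degree $N$ in $e^{-\theta}$. Put $Q=e^{N\theta/2}\hat Q$ and $\tilde Q(\theta)=Q(\theta+i\pi)$. These solve (1.5) with $w=\pm i$ and $w=\mp i$. Eliminating $\Lambda$ shows that the first combination below, divided by $P$, is rational and $\eta$-periodic, hence constant. After rescaling $Q$,

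$$\begin{aligned}P(\theta)&=\tilde Q(\theta)Q(\theta+\eta)+Q(\theta)\tilde Q(\theta+\eta),\\ \Lambda(\theta)&=\pm i\big[Q(\theta+\eta)\tilde Q(\theta-\eta)-Q(\theta-\eta)\tilde Q(\theta+\eta)\big].\end{aligned}\tag{3.4}$$

**Passage to the components.** The imaginary inhomogeneities are not covered by countably many hypersurfaces. Each component therefore consists generically either of BA solutions with fixed $B$ and $m$, or of pairs (3.4).

The second case does not occur. The normalization of $P$ only fixes, up to sign, the product of the extreme coefficients of $Q$. So the pairs (3.4) form finitely many irreducible families of dimension $N$, and a component would contain a whole family. Take $Q$ divisible by $N/2-1$ generic factors $\sinh(\theta-x)$ and apply d) repeatedly. We get an antiperiodic eigenvalue of degree $1$ on two sites. But the antiperiodic states on two sites are reduced words with one black letter, and by (3.1) their eigenvalues have degree $3$.

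## 4. The solutions of the Bethe Ansatz equations and the twist

For a BA solution with admissible $P$, set

$$\Phi(\theta)=\frac{P(\theta)}{Q(\theta)Q(\theta+\eta)},\qquad \Phi(\theta)\simeq2^{-\ell}\chi^{\mp1}e^{\pm\ell\theta}\quad(\theta\to\pm\infty).$$

We show that there is a rational function $\sigma$, with $\sigma(\theta+i\pi)=(-1)^B\sigma(\theta)$ and $Q\sigma$ entire, such that

$$\Phi(\theta)-\kappa e^{B\theta}\sigma(\theta)+\kappa^{-1}e^{-B\theta}\sigma(\theta+\eta)\quad\text{is entire}. \tag{4.1}$$

Fix a zero $x$ of $Q$. Far to the right on the sequence $x+\eta\mathbb Z$, prescribe germs of a second solution $\tilde Q$ of (1.5) for which

$$W(\theta)=\tilde Q(\theta)Q(\theta+\eta)-Q(\theta)\tilde Q(\theta+\eta)$$

does not vanish. By the continuation property, $\tilde Q$ is holomorphic along the whole sequence. Eq. (1.5) shows that $g=P/(wW)$ satisfies $g(\theta+\eta)=w(\theta)^2g(\theta)$, so $g$ is holomorphic too. The function $(-1)^mg\tilde Q/Q$ makes the expression (4.1) vanish. We let $\sigma$ have its polar parts along each such sequence.

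For given $\kappa$ and $Q$, the polar part of $\sigma$ enters (4.1) through an injective linear map, because the extreme pole in a sequence cannot cancel. It is therefore unique and depends continuously on $(P,\kappa,Q)$. Moreover $\sigma$ has exactly $m$ poles. Otherwise $P$ would vanish at some $x$ and at $x-\eta$.

We call *data* all triples $(P,\kappa,Q)$ for which (4.1) holds with a $\sigma$ having exactly $m$ poles.

**Coordinates.** Let $f_k^\pm$ be the coefficient of $e^{k\theta}$ in the expansion of $f$ at $\pm\infty$. The *moments* $\mu_k=\sigma_k^+-\sigma_k^-$, with $k\equiv B$ modulo $2$, satisfy the linear recurrence defined by $Q$. Let $a_1,\ldots,a_{2m}$ be consecutive moments and put

$$D_n^{(j)}=\det(a_{\alpha+\alpha'-1+j})_{1\le\alpha,\alpha'\le n}.$$

By Kronecker's theorem on Hankel matrices [15], the polar parts with exactly $m$ poles correspond bijectively to the tuples $(a_1,\ldots,a_{2m})$ with $D_m^{(0)}D_m^{(1)}\ne0$. Eq. (4.1) says that, for even $k$,

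$$\Phi_k^+-\Phi_k^-=L_k:=\kappa\mu_{k-B}-\kappa^{-1}v^{k+B}\mu_{k+B}. \tag{4.2}$$

The function $\Phi$ is its polar part plus a Laurent polynomial. Imposing its behaviour at $\pm\infty$ gives three cases.

*Case $\ell>0$.* There is no condition on the moments. They and the $\Phi_k^+$ with $|k|<\ell$ are free. This gives $N-1$ coordinates besides $\kappa$ and $\chi$.

*Case $\ell\le0$ and $0<B<N$.* The conditions are $L_0=\chi^{-1}-\chi$ if $\ell=0$, and otherwise

$$L_\ell=2^{-\ell}\chi^{-1},\qquad L_{-\ell}=-2^{-\ell}\chi,\qquad L_k=0\quad(|k|<|\ell|). \tag{4.3}$$

These $|\ell|+1$ linear equations involve $|\ell|+B+1\le2m$ consecutive moments. They can be solved successively for the $\mu_{k+B}$, and again $N-1$ free coordinates remain.

*Case $\ell=B=0$.* The only condition is

$$(\kappa-\kappa^{-1})\mu_0=\chi^{-1}-\chi . \tag{4.4}$$

It defines an irreducible surface $\mathcal S$, and the other $N-1$ moments are free. On $\mathcal S$,

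$$\beta=\frac{\mu_0-1}{\mu_0+1}\cdot\frac{\kappa-\chi}{1-\kappa\chi}, \tag{4.5}$$

which defines $\beta$ at $\kappa=-\chi=\pm1$.

Let $\Gamma$ be an irreducible curve in the $(\kappa,\chi)$ torus, or in $\mathcal S$ in the last case. The data lying over $\Gamma$ form an open subset of $\Gamma\times\mathbb C^{N-1}$. We call this subset the *sector* $Z_N(\Gamma)$. If it is not empty, it is irreducible of dimension $N$.

**The twist.** Every BA solution with admissible $P$ satisfies

$$\prod_j\frac{\Lambda(\theta_j)}{P(\theta_j-\eta)}=\kappa^\ell\chi^B. \tag{4.6}$$

Suppose first that the $x_k$ are distinct and that no two differ by $\eta$. The $j$-th factor is $w(\theta_j)Q(\theta_j+\eta)/Q(\theta_j)$, so the left side is

$$\kappa^Ne^{B\sum\theta_j}\prod_k\frac{P(x_k-\eta)}{P(x_k)}.$$

The residues of (4.1) give the equations (1.7), and their product gives (4.6). For $\ell>0$ such data are dense, which settles this case.

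For $\ell\le0$, perturb $\sigma$ generically and choose the entire part of (4.1) so that the perturbed $\Phi$ has $\ell=2$. As the perturbation is removed, $1-\ell/2$ additional zeros of $P$ go to each end of the real axis. Each contributes $w(\theta_j)v^{\pm m}(1+o(1))$ to the product. These factors account exactly for the change in $\kappa^\ell\chi^B$, so (4.6) holds in the limit.

By (2.6), every component thus satisfies $\kappa^\ell\chi^B=1$. Unless $\ell=B=0$, this equation defines the irreducible curves $\kappa^{\ell/d}\chi^{B/d}=\zeta$ with $\zeta^d=1$. Comparing dimensions, *a component with $B<N$ and $(\ell,B)\ne(0,0)$ is the closure of one of these sectors. All the data of that sector give eigenvalues.*

**Uniqueness.** Suppose that two solutions of (1.5) with $m,\tilde m\le N/2$ give the same $\Lambda$. If $B>0$, (3.3) determines $B$, $\omega$ and $m$. No nonzero rational function satisfies $g(\theta+\eta)=w(\theta)^2g(\theta)$. Hence $W=0$ and the solutions coincide.

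If $B=0$, consider

$$e^{i\omega}\tilde Q(\theta)Q(\theta+\eta)-e^{i\tilde\omega}Q(\theta)\tilde Q(\theta+\eta).$$

Its ratio to $P$ is rational and is multiplied by a constant under $\theta\to\theta+\eta$, so it is a monomial. If it vanishes, the solutions coincide. Otherwise $m=\tilde m=N/2$, $\tilde\kappa=\kappa^{-1}$ and $\kappa^2\ne1$.

In that last situation the second solution always exists. Choose $\sigma$ bounded at $\pm\infty$ and add a constant so that (4.1) vanishes. Then $\tilde Q=Q\sigma$ is a solution, which we call the *partner* of $Q$. It has parameters $(\kappa^{-1},\chi^{-1})$ and the same $\beta$.

**Adding two sites.** Given data on $N-2$ sites and a point $x$, put

$$P=P_*\sinh(\theta-x)\sinh(\theta-x+\eta),\qquad Q=Q_*\sinh(\theta-x). \tag{4.7}$$

With $\kappa$ fixed, this leaves $\Phi$, $\sigma$, $\ell$ and $\chi$ unchanged, and gives $\Lambda=\rho(\theta-x)\Lambda_*$.

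If $\ell>0$, the triple (4.7) is a limit of data over the same curve: add to $\sigma_*$ a simple pole at $x$ with small residue $\epsilon$. The same holds for generic data with $\ell=B=0$ and $N\ge4$. There we also subtract $\epsilon$ from another residue, to keep $\mu_0$ fixed. In both cases d) gives

$$Z_N(\Gamma)\text{ consists of eigenvalues}\ \Longrightarrow\ Z_{N-2}(\Gamma)\text{ consists of eigenvalues}. \tag{4.8}$$

## 5. The large $\theta$ behaviour and the number of roots

We now prove that $B\le\ell$. Compare the order of each vertex at large $\theta$ with the maximal order $e^{2\theta}$. A vertex from the first line of (1.2) loses nothing if both states are black, and loses $e^{\theta/2}$ if one is red. Any other vertex with both colours loses $e^{3\theta/2}$. A red vertex loses $e^\theta$, and the remaining black vertices lose $e^{2\theta}$.

The horizontal line changes colour exactly at the two-coloured vertices, so their number is even. A red vertex is accompanied by two of them or by another red vertex. A row of degree at least $2N-1$ therefore uses only the first line of (1.2), and it acts only on reduced words. By crossing, the other words span an invariant subspace. So *eigenvalues with $B\ge N-1$ are those of (3.1), and have $m=0$.*

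For $B>0$, the two extreme coefficients in (3.3) have the constant product $v^{B-\ell}$. Hence $B$ and $\ell$ can be read off from $\Lambda$ at every point of a component, generic or not.

Suppose that some component has $B>0$ and $\ell<B$, and take $N$ minimal. Then $m\ge1$ and $B\le N-2$. It suffices to find, in the closure of its sector, a triple (4.7) with generic $x$. By d), $\Lambda_*$ is then an eigenvalue on $N-2$ sites with the same $B$ and $\ell$, which is a contradiction. For $\ell>0$ such a triple was found in Sec. 4.

Let $\ell\le0$, so that $m\ge2$, and fix $(\kappa,\chi)$ on the curve. The linear conditions of Sec. 4 involve at most $2m-1$ consecutive moments $a_1,\ldots,a_{2m-1}$. The homogeneous equations $L_k=0$ have the solution

$$\gamma_k=\exp\Big(-\frac{\eta k^2}{4B}+ck\Big),\qquad e^{2cB}=\kappa^2v^{-B}.$$

All its Hankel determinants are nonzero, since they reduce to Vandermonde determinants. In particular $D_m^{(0)}$ does not vanish identically on the solutions of the conditions.

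We claim that some solution consists of moments of a function $\sigma_*$ with exactly $m-1$ poles. Write solutions as $a^0+y\gamma$, where $a^0$ is a particular solution.

If $B\le N-3$, we may assume that $a_{2m-1}$ does not enter the conditions. For large $y$ we have $D^{(0)}_{m-1}D^{(1)}_{m-1}\ne0$, and this defines $\sigma_*$. We take its next moment for $a_{2m-1}$.

If $B=N-2$, choose $a^0$ with $a_1^0a^0_{2m-1}\ne0$ and all other entries zero. Then $D_m^{(0)}$ is a polynomial in $y$ with nonzero coefficients of $y^m$ and $y^{m-2}$, so it has a root $y\ne0$. At this root $D^{(1)}_{m-1}\ne0$, because that determinant does not involve $a^0$. Jacobi's identity

$$D_m^{(0)}D_{m-2}^{(2)}=D^{(0)}_{m-1}D^{(2)}_{m-1}-\big(D^{(1)}_{m-1}\big)^2$$

then gives $D^{(0)}_{m-1}\ne0$. This defines $\sigma_*$, and $D_m^{(0)}=0$ says that $a_{2m-1}$ is its next moment. The claim is proved.

Now vary $\sigma_*$ and add a pole of residue $\epsilon$ at a point $x$ with $Q_*(x)\ne0$. The resulting map to $(a_1,\ldots,a_{2m-1})$ is locally invertible. Indeed, the variations of $\sigma_*$ satisfy the recurrence defined by $Q_*^2$, and the new geometric sequence does not. Nearby solutions of the conditions with $D_m^{(0)}\ne0$ therefore come from data with $\epsilon\ne0$. These data converge to (4.7), as required.

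Thus every component with $(\ell,B)\ne(0,0)$ is a sector of class I.

## 6. The states with $N/2$ roots

For $\ell=B=0$, eq. (4.6) imposes nothing, and we use the second relation in (2.6). For generic data put

$$p_{jk}=\log\frac{\sinh(\theta_j-x_k+\eta)}{\sinh(\theta_j-x_k)},\qquad s_{kl}=\log\frac{\sinh(x_k-x_l-\eta)}{\sinh(x_k-x_l+\eta)} .$$

Modulo constants, $\log Y_j=i\omega+\sum_kp_{jk}$, and (1.7) reads $2i\omega+\sum_jp_{jk}=\sum_{l\ne k}s_{kl}$. We have $dp_{jk}\wedge(d\theta_j-dx_k)=0$, $ds_{kl}\wedge(dx_k-dx_l)=0$ and $ds_{kl}=-ds_{lk}$. Therefore

$$\sum_jd\log Y_j\wedge d\theta_j=d\log\kappa\wedge d\log\chi .$$

By continuity this holds for all data with admissible $P$ and distinct $\theta_j$. The left side vanishes on a component, so a component cannot project onto a dense subset of $\mathcal S$. It is thus the closure of a sector $Z_N(\Gamma)$ for some curve $\Gamma\subset\mathcal S$.

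We cannot have $\mu_0\equiv0$ on $\Gamma$. In that case $\chi=\pm1$ and $\kappa$ is arbitrary. Letting $\sigma\to0$ at fixed $Q$, we would get infinitely many eigenvalues $\pm(\kappa+\kappa^{-1})Q(\theta+\eta)Q(\theta-\eta)$ for a single $P$. So $Z_2(\Gamma)$ is not empty, and (4.8) reduces the problem to two sites.

Let $N=2$ and $z=e^{\theta_1-\theta_2}$. The states $|ab\rangle$ with $a\ne b$ are reference states. On the span of the $|aa\rangle$, the entries of $\tau$ have degree at most $2$, so $B=0$. There the eigenvalues $Y$ of $Y_1=\hat S(\theta_1-\theta_2)$ are as follows:

- $Y=1$, on red vectors whose coefficients sum to zero;
- $Y=1/z$, with multiplicity $t-1$, on black vectors whose coefficients sum to zero;
- the roots, generically simple and different from $\pm1$, of

$$\mathcal E(Y):=\frac{v-v^{-1}z^2}{z^2-1}-\frac r{Y-1}-\frac{tv}{zY-1}=0 . \tag{6.1}$$

Consider solutions with $B=0$ and either $m=1$, or $m=0$ and $\kappa=\pm1$. By (3.3), $\Lambda$ is a linear combination of $P(\theta-\eta/2)$ and $1$. For generic $z$ it is therefore determined by $Y_1=Y$ and $Y_2=1/Y$. The values $Y=\pm1$ belong to $m=0$, and by uniqueness they do not occur for $m=1$.

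For $m=1$, the formulas for $Y_1$ and $Y_2$ are

$$z\chi Y-\kappa=v(Y-z\kappa\chi),\qquad z\kappa Y-\chi=v(\kappa\chi Y-z).$$

Adding them gives $\beta$, and eliminating $\chi$ gives $\kappa+\kappa^{-1}$:

$$\beta=\frac{v(Y-z)}{zY-1},\qquad \kappa+\kappa^{-1}=\frac{(v-v^{-1}z^2)Y+(v^{-1}-vz^2)Y^{-1}}{z^2-1}.$$

Using (1.3) we obtain

$$\kappa+\kappa^{-1}-r-t\beta=(Y-Y^{-1})\,\mathcal E(Y). \tag{6.2}$$

For generic $z$, class III is thus $Y=1/z$, and class II consists exactly of the roots of (6.1). Their multiplicities are $t-1$ and $1$.

We must still check that $z$ varies along each irreducible curve of these classes. Class III is the curve $\chi=-1/\kappa$, $\mu_0=-1$. Class II consists of the curve

$$\chi=\frac{(t-1)\kappa^2+r\kappa-1}{\kappa(\kappa^2-r\kappa-t+1)} \tag{6.3}$$

and, if $t=r+2$, of the line $\kappa=\chi=-1$. The BA equation reads

$$z+z^{-1}=(\chi+\chi^{-1})\cosh\eta-(\kappa+\kappa^{-1})\mu_0\sinh\eta .$$

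On the two curves the right side diverges as $\kappa\to0$. On the line it varies with $\mu_0$.

So, for every $N$, the components with $\ell=B=0$ are sectors of class II or, if $t\ge2$, of class III. For $N=2$ all these sectors occur.

## 7. Multiplicities and special inhomogeneities

We first study limits. Take a sequence of data in a fixed sector of class I, II or III, along which $(P,\Lambda)$ converges. By (3.3), $\kappa$ stays in a compact subset of $\mathbb C^*$. Along a subsequence it converges, $k_\pm$ of the $x_k$ tend to $\pm\infty$, and the others converge.

The limit satisfies (1.5) with $\ell$ replaced by $\ell+2k_++2k_-$ and $e^{i\omega}$ by $e^{i\omega}v^{k_--k_+}$. But the coefficients in (3.3) are continuous. For $B>0$ this gives $k_\pm=0$. For $B=0$, $k_\pm>0$ requires $\kappa^2\to v^{\pm(\ell+2k_\pm)}$.

Roots therefore cannot escape in class I, where $|\kappa|=1$ if $B=0$. When $\ell=0$ they can escape on one side only, and then $\chi\to0$ or $\chi\to\infty$. This excludes class III.

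In class II the two sides are symmetric, so let $\chi\to0$. By (6.3) the limit of $\kappa$ is $v$ or $-1/[(t-1)v]$. Both have modulus at least $v$, so $k_+=1$. The limit is then a solution of class I with $B=0$, $\ell=2$ and $\kappa=\pm1$.

This can happen only at special points. Let $x$ be the escaping root, and let $\Psi$ be the function $\Phi$ with this root omitted from $Q$. The BA equation for $x$ is

$$\kappa^2=\frac{\Psi(x)}{\Psi(x-\eta)}=v^2\big[1-8\sinh\eta\;\Psi_0^+\,\chi+O(\chi^2)\big].$$

On the curve (6.3), the ratio $(\kappa^2-v^2)/\chi$ has finitely many possible limits. So the coefficient $\Phi_0^+$ of the limiting solution lies in a finite set. By (4.2), $\Phi_0^+=\Phi_0^-$, so the same holds for escape on the other side. This coefficient is a free coordinate of the sector with $\ell=2$, and (4.7) does not change it.

Every eigenvalue is a limit of generic ones, and it satisfies (1.6). This proves part 1 of the Theorem.

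Now let $\nu_N$ be the generic multiplicity of a sector $Z_N(\Gamma)$ of one of the three classes, with $\nu_N=0$ if the sector is not a component. We claim that

$$\nu_N=\nu_{N-2}\qquad\text{for }N\ge\max(\ell,2)+2 . \tag{7.1}$$

By uniqueness, a sector that consists of eigenvalues is a component. So if $\nu_{N-2}=0$, the claim follows from (4.8).

Otherwise take generic data $\xi\in Z_{N-2}(\Gamma)$ and a generic $x$, and form (4.7). By d), the eigenvalue $\Lambda=\rho(\theta-x)\Lambda_*$ has multiplicity $\nu_{N-2}$. Move the inhomogeneities to a nearby generic point, and consider the eigenvalues into which $\Lambda$ splits.

Since $\xi$ is generic, no root escapes as these eigenvalues return to $\Lambda$. By uniqueness, after passing to partners if necessary, their data converge to (4.7). The image of $\xi$ lies on no other curve of the three classes, so these data belong to $Z_N(\Gamma)$.

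Data of $Z_N(\Gamma)$ near (4.7) have the local coordinates $(\xi,x,\epsilon)$ of Sec. 4, where $\epsilon$ is the residue of the new pole of $\sigma$. At $\epsilon=0$ the old zeros of $P$ are local coordinates for $\xi$. By (4.1), the two new zeros, which lie near $x$ and $x-\eta$, differ by

$$\eta-\epsilon\left[\frac{\kappa e^{Bx}}{\Phi_*(x)}+\frac{\kappa^{-1}e^{-B(x-\eta)}}{\Phi_*(x-\eta)}\right]+O(\epsilon^2).$$

By (1.5) the bracket equals $\pm Q_*(x)^2\Lambda_*(x)/[P_*(x)P_*(x-\eta)]$, which is not zero. The map $(\xi,x,\epsilon)\mapsto(\theta_1,\ldots,\theta_N)$ is thus locally invertible. Hence $\Lambda$ continues to a single eigenvalue, which lies in $Z_N(\Gamma)$ and has the same multiplicity. This proves (7.1).

Iterating (7.1) down to $N=\ell$ in class I, and to $N=2$ in classes II and III, gives part 3. Finally, a BA solution with admissible $P$ in one of the three classes is a point of a sector. If that sector is a component, all its points are eigenvalues. This gives part 2 and completes the proof.

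## 8. Consequences for the homogeneous lattice

We now set all $\theta_j=0$, so that $\chi=\exp(2i\sum\lambda_k)$.

**The twist is in general not a root of unity.** Take $N=4$, $B=2$, $m=1$ and $t\ge2$. The values

$$\cos2\lambda=e^\eta,\qquad \omega=-2\lambda$$

satisfy (1.7) and $\kappa^2\chi^2=1$. The reduced word formed by two different black letters shows that $\nu>0$, so this is an eigenvalue. For $r=0$ we have $(2\cos\omega)^2=4/(t-1)$. For $t=4$, and for all $t\ge6$, this is not an algebraic integer, so $e^{i\omega}$ is not a root of unity.

The failure is typical. Let $r,t\ge3$, $m=1$ and $0<B\le N-2$, and put $b=(\chi-v)/(v\chi-1)$. Eq. (1.7) and the twist condition become

$$\kappa^2=b^N\chi^B,\qquad (b^{N-2}\chi^B)^{N/2}=1 .$$

These have $N(N+B-2)$ solutions $(\kappa,\chi)$ with $|\chi|=1$, and all of them give eigenvalues. If $\kappa$ is a root of unity, so are $\chi$ and $b$. By the theorem of Ihara, Serre and Tate [16], an irreducible plane curve that is not a translate of a subtorus has finitely many points whose coordinates are both roots of unity. We apply this to the curve $b(v\chi-1)=\chi-v$. The number of these eigenvalues that obey the conjecture of [2] is therefore bounded independently of $N$ and $B$.

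**The ground state is not that of the untwisted six-vertex model.** Let $N$ be a multiple of $4$. The six-vertex ground state has $\omega=0$ and $N/2$ roots in pairs $\pm\lambda$, so $\kappa=\chi=\beta=1$. Class II would require $2=r+t$, and class III is excluded. By uniqueness, this function is not an eigenvalue of the NIS model at all.

The twist need not even be real. For $N=2$, $r=0$ and $\eta<\theta<0$, the largest eigenvalue is

$$\sinh^2\eta+2\sqrt{t-1}\,\sinh\theta\,\sinh(\eta-\theta),$$

and (3.3) gives $\cos\omega=-\sqrt{t-1}$.

**The number of roots is at most $(N-B)/2$.** For $B>0$, the configurations with $(N+B)/2$ roots considered in Sec. 3 of [2] are therefore not states of the model. Neither is the solution with $B=N-2$ and $m=2$ proposed in its Sec. 4. The eigenvalue formula and the BA equations of [2] are correct, and they describe the whole spectrum once they are supplemented by conditions I–III.

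## References

[1] J.H.H. Perk and C.L. Schultz, Physica A **122** (1983) 50; and in *Non-linear Integrable Systems – Classical Theory and Quantum Theory*, M. Jimbo and T. Miwa eds., World Scientific (1983).

[2] H.J. de Vega and G. Giavarini, *Exact solution of the general Non Intersecting String model*, hep-th/9304085.

[3] J.H.H. Perk and F.Y. Wu, J. Stat. Phys. **42** (1986) 727.

[4] B. Aufgebauer and A. Klümper, arXiv:1003.1932.

[5] M. de Leeuw, T. Franzini, A. Holguin and V. Posch, *Temperley-Lieb and Fusion*, arXiv:2612.02611.

[6] A. Klümper, S.I. Matveenko and J. Zittartz, cond-mat/9409116.

[7] P. Di Francesco, hep-th/9807074.

[8] P.P. Kulish, N.Yu. Reshetikhin and E.K. Sklyanin, Lett. Math. Phys. **5** (1981) 393.

[9] V. Pasquier and M. Gaudin, J. Phys. A **25** (1992) 5243.

[10] G.P. Pronko and Yu.G. Stroganov, J. Phys. A **32** (1999) 2333.

[11] E. Mukhin, V. Tarasov and A. Varchenko, Commun. Math. Phys. **288** (2009) 1.

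[12] V.E. Korepin, Commun. Math. Phys. **86** (1982) 391.

[13] H. Wenzl, C. R. Math. Rep. Acad. Sci. Canada **9** (1987) 5.

[14] I.B. Frenkel and N.Yu. Reshetikhin, Commun. Math. Phys. **146** (1992) 1.

[15] F.R. Gantmacher, *The Theory of Matrices*, vol. 2, Chelsea (1959), ch. XV.

[16] S. Lang, Ann. Mat. Pura Appl. **70** (1965) 229.
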